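\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Solvability in a time-varying domain]{A short proof of solvability for parabolic operators in a time-varying domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cho, Dong, and Kim on the Dirichlet problem for parabolic operators whose lower-order coefficients blow up at the boundary, in domains satisfying an exterior measure condition. Divergence and non-divergence form are treated together. The solution is obtained as a limit of solutions of Cauchy problems with a large absorption term, and only interior and whole-space results are quoted.
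\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a bounded domain in $\bR^{n+1}$, $n\ge1$, not necessarily a cylinder. We study in $Q$ the divergence form operators
\begin{equation}\label{D}\tag{D}
Lu=D_tu-D_j(a_{ij}D_iu)+b_iD_iu-D_i(c_iu)+c_0u
\end{equation}
and the non-divergence form operators
\begin{equation}\label{ND}\tag{ND}
Lu=D_tu-a_{ij}D_{ij}u+b_iD_iu+c_0u .
\end{equation}
All coefficients are measurable, and repeated indices are summed from $1$ to $n$. Our subject is the Dirichlet problem
\begin{equation}\label{DP}\tag{DP}
Lu=f\quad\text{in }Q,\qquad u=0\quad\text{on }\partial_pQ,
\end{equation}
with the parabolic boundary $\partial_pQ$ of Definition \ref{pb}. In the case \eqref{D} the right-hand side is $f=f_0-D_if_i$. In the case \eqref{ND} we put $f_0=f$ and $f_i=c_i=0$.

Cho, Dong, and Kim \cite{CDK} proved that \eqref{DP} is uniquely solvable under an exterior measure condition on $Q$, even when $f$ and the lower-order coefficients are unbounded near $\partial_pQ$. The purpose of this paper is to prove their theorem, in full, by a shorter and more elementary argument.

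For the classical theory in cylinders we refer to \cite{LSU,Li}. In the non-divergence case, the leading coefficients below belong to the class for which Krylov \cite{Kr07} solved the Cauchy problem in Sobolev spaces. Weighted a priori estimates under the exterior measure condition, for both forms at once, are due to Cho and Safonov \cite{CS}. Their method rests on growth lemmas in the style of Landis \cite{La}. It was carried over to parabolic equations by Cho (see the account in \cite{CDK}), and to singular lower-order terms in \cite{CDK}.

For divergence form equations in non-cylindrical domains, penalization is a classical tool; see Lions \cite{Lions}. As reported in \cite{CDK}, Yong \cite{Y} used it under the exterior measure condition, for domains with simply connected cross sections and for coefficients and data in Lebesgue spaces. More recently, Hidalgo-Palencia, Hutcheson, and Kasel \cite{HHK} treated divergence form operators without lower-order terms under a capacity density condition. Hara \cite{H1,H2} treated singular data by strong barriers, for divergence form equations in cylinders, and included lower-order terms in \cite{H2}. These results do not contain the theorem of \cite{CDK}, and we know of no proof of it other than the original one.

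We now fix the notation, which follows \cite{CDK}. For $X=(x,t)$ and $Y=(y,s)$, let $|X-Y|=\max\{|x-y|,|t-s|^{1/2}\}$. Distances and diameters refer to this metric, and $d(X)=\dist(X,\partial_pQ)$. Put
\[
C_r(Y)=B_r(y)\times(s-r^2,s),\qquad \hat C_r(Y)=B_r(y)\times(s-r^2,s+r^2).
\]
We write $|E|$ for the Lebesgue measure of $E$, $1_E$ for its indicator, and $(g)_E$ for the mean of $g$ over $E$.

The $a_{ij}$ are given on all of $\bR^{n+1}$, and for some $\nu\in(0,1]$
\begin{equation}\label{UE}\tag{UE}
a_{ij}\xi_i\xi_j\ge\nu|\xi|^2\quad(\xi\in\bR^n),\qquad |a_{ij}|\le\nu^{-1}.
\end{equation}

\begin{assumption}\label{VMO}
In the case \eqref{ND}, the quantity
\[
\omega_a(\rho)=\sup_{r\le\rho}\ \sup_{Y,i,j}\ \frac1{|C_r|}\int_{C_r(Y)}\big|a_{ij}(x,t)-(a_{ij}(\cdot,t))_{B_r(y)}\big|\,dX
\]
tends to zero as $\rho\to0$.
\end{assumption}

Conditions \eqref{UE} and Assumption \ref{VMO} are in force throughout. In the case \eqref{D}, any stated dependence of a constant on $\omega_a$ is to be ignored. The sign condition $L1\ge0$ in $Q$ means that
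\begin{equation}\label{sign}
\int_Q(c_0\zeta+c_iD_i\zeta)\,dX\ge0\qquad\text{whenever }0\le\zeta\in C_0^\infty(Q).
\end{equation}

\begin{definition}
The domain $Q$ satisfies condition (A) with constant $\theta_0\in(0,1)$ if $|C_r(Y)\setminus Q|>\theta_0|C_r|$ for all $Y\in\partial_pQ$ and $r>0$.
\end{definition}

Fix $p\in(\frac{n+2}2,\infty)$. The subscript ``loc'' refers to all open subsets of $Q$ at a positive distance from $\partial_pQ$; such sets may reach the rest of $\partial Q$. In the case \eqref{ND} the solution space is $W(Q)=W^{2,1}_{p,\mathrm{loc}}(Q)\cap C(\bar Q)$, and equations hold almost everywhere. In the case \eqref{D}, $W(Q)$ consists of the $u\in C(\bar Q)$ such that $Du\in L_{2,\mathrm{loc}}(Q)$ and $D_tu=g_0+D_ig_i$ with $g_0\in L_{1,\mathrm{loc}}(Q)$, $g_i\in L_{2,\mathrm{loc}}(Q)$. Equations and inequalities then hold in the sense of distributions. For $\beta\in(0,1)$, the data space $F_\beta(Q)$ is defined by the norm
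\begin{gather*}
\|f\|_{F_\beta}=\|f_0\|_{F_{\beta,p}}+\sum_{i=1}^n\|f_i\|_{F_{1+\beta,2p}},\\
\|g\|_{F_{\sigma,q}}=\sup_{Y\in\partial_pQ,\ r>0}\big(|d^{2-\sigma}g|^q\big)_{\hat C_r(Y)\cap Q}^{1/q}.
\end{gather*}

The following is \cite[Theorem 1.3]{CDK}, together with the accompanying estimate.

\begin{theorem}\label{main}
There is $\beta_1=\beta_1(n,\nu,\theta_0)\in(0,1]$ with the following property. Let $Q$ be a bounded domain satisfying condition (A) with constant $\theta_0$, and let $p\in(\frac{n+2}2,\infty)$. Let $L$ have the form \eqref{D} or \eqref{ND} and satisfy \eqref{UE}, Assumption \ref{VMO}, and \eqref{sign}. Assume that $c_0\in L_{\infty,\mathrm{loc}}(Q)$ and
\[
|b_i|,\ |c_i|\le\gamma(d)/d\quad\text{in }Q,
\]
where $\gamma$ is nondecreasing and $\gamma(0+)=0$.

Then for every $\beta\in(0,\beta_1)$ and $f\in F_\beta(Q)$, problem \eqref{DP} has exactly one solution $u\in W(Q)$. Moreover,
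\begin{equation}\label{decay}
|u|\le N\|f\|_{F_\beta}\,d^\beta\quad\text{in }Q,
\end{equation}
where $N=N(n,\nu,\theta_0,p,\beta,\gamma,\diam Q,\omega_a)$.
\end{theorem}

Let us explain the idea and compare it with the original proof. In \cite{CDK} the approximate problems are Dirichlet problems in $Q$ itself. They are solved by Perron's method, with barriers built from the Wiener criterion of Evans and Gariepy \cite{EG}, which is verified by capacity estimates. The divergence case is reduced to the non-divergence case by mollifying the coefficients. The a priori estimate requires a description of $\partial Q\setminus\overline{\partial_pQ}$ and a lemma on extending subsolutions across that set.

We use none of these steps. The a priori estimate does not depend on the size of $c_0$. So we may cut off the singular terms, add a large constant to $c_0$ outside a compact subset of $Q$, and solve a Cauchy problem in the whole space. Because this absorption begins strictly inside $Q$, comparison with a quadratic polynomial shows that the solution is small on all of $\bR^{n+1}\setminus Q$. The approximate solutions are already defined across $\partial Q$, so nothing has to be extended. The only results on parabolic equations that we quote are the three standard ones in Theorem \ref{known}. They concern bounded coefficients and involve no lateral boundary.

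The a priori estimate is proved by the maximum point argument of \cite[Theorem 3.5]{CS} and \cite[Proposition 4.1]{CDK}. We truncate the weight, so that one growth lemma handles both small and large scales. The same lemma gives uniqueness. The convex truncation of subsolutions and the sign-preserving cutoff of the coefficients are also taken from \cite{CDK}. We prove everything that we borrow from these two papers.

Section \ref{aux} contains two elementary lemmas and the quoted results. The growth lemma and the maximum principle are in Section \ref{sec3}, and the a priori estimate is in Section \ref{sec4}. Theorem \ref{main} is proved in Section \ref{sec5}.

\section{Auxiliary results}\label{aux}

\begin{definition}\label{pb}
Let $U\subset\bR^{n+1}$ be open. A point $(x_0,t_0)\in\partial U$ belongs to $\partial_pU$ if there is a continuous curve $x(t)$ with $x(t_0)=x_0$ such that $(x(t),t)\in U$ for all $t>t_0$ close to $t_0$.
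\end{definition}

\begin{lemma}\label{geom}
(i) If $U$ is a bounded open set, $X\in\bar U$, and $r=\dist(X,\partial_pU)>0$, then $C_r(X)\subset U$.

(ii) Let $Q$ satisfy condition (A), and put $K=4/\theta_0$. If $X\in Q$ and $r=d(X)$, then $|C_{Kr}(X)\setminus Q|>2^{-n-2}\theta_0|C_{Kr}|$.
\end{lemma}

\begin{proof}
(i) Suppose that $Y\in C_r(X)\setminus U$. Choose $X'\in U\cap\hat C_r(X)$ at a later time than $Y$. On the segment from $X'$ to $Y$, the first point outside $U$ belongs to $\partial_pU$. It also belongs to the convex set $\hat C_r(X)$, contrary to the definition of $r$.

(ii) Take $Y\in\overline{\partial_pQ}$ with $|X-Y|=r$, and let $C'=C_{(K-1)r}(Y)$. By (A) and continuity, $|C'\setminus Q|\ge\theta_0|C'|$. The set $C'\setminus C_{Kr}(X)$ is a top layer of $C'$ of height at most $r^2$. Its measure is at most $(K-1)^{-2}|C'|\le\theta_0|C'|/9$. Hence
\[
|C_{Kr}(X)\setminus Q|\ge\tfrac89\theta_0|C'|\ge\tfrac89\big(\tfrac34\big)^{n+2}\theta_0|C_{Kr}|>2^{-n-2}\theta_0|C_{Kr}|.\qedhere
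\]
\end{proof}

We call a function $v$ \emph{admissible} in an open set if it is continuous there and, near each point of the set, $Dv\in L_2$ in the case \eqref{D} and $v\in W^{2,1}_{n+1}$ in the case \eqref{ND}. Let $P$ be the principal part of $L$, obtained by dropping $b_i$, $c_i$, and $c_0$.

\begin{lemma}\label{calc}
Let $v$ be admissible in an open set $\Omega$ in which $L$ has bounded coefficients, and put $\cL=P+(b_i-c_i)D_i$.

(i) If $v\ge0$ and $L1\ge0$ in $\Omega$, then $\cL v\le Lv$ in $\Omega$.

(ii) If $\cL v\le0$ in $\Omega$ and $G\in C^\infty(\bR)$ is convex and nondecreasing, then $G(v)$ is admissible and $\cL G(v)\le0$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $0\le\zeta\in C_0^\infty(\Omega)$. The value of $Lv-\cL v$ on $\zeta$ is $\int(c_0v\zeta+c_iD_i(v\zeta))\,dX$. It is nonnegative, by the sign condition applied to mollifications of $v\zeta$. This proves (i).

For (ii) it suffices to show that $\cL G(v)\le-G''(v)a_{ij}D_ivD_jv$. In the case \eqref{ND} this follows from the chain rule, and $G(v)$ is admissible since $Dv$ is locally in $L_{2n+2}$ by the Sobolev embedding. In the case \eqref{D}, mollify the inequality $\cL v\le0$ and multiply it by $G'(v^{(\varepsilon)})\zeta$, where $v^{(\varepsilon)}$ is the mollification of $v$. Then integrate by parts and let $\varepsilon\to0$, using that $v^{(\varepsilon)}\to v$ uniformly and $Dv^{(\varepsilon)}\to Dv$ in $L_2$ on the support of $\zeta$.
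\end{proof}

Boundedness of $f$ and products such as $1_Ef$ are understood componentwise, in terms of $f_0,\dots,f_n$. For a cylinder $C$ of radius $r$ we use the scale-invariant norm
\[
[f]_C=r^{2-\frac{n+2}p}\|f_0\|_{L_p(C)}+r^{1-\frac{n+2}{2p}}\sum_{i=1}^n\|f_i\|_{L_{2p}(C)}.
\]
Let $\cV$ denote $W^{2,1}_p$ in the case \eqref{ND}, and the space with norm $\|u\|_{L_2}+\|Du\|_{L_2}$ in the case \eqref{D}.

\begin{theorem}[Quoted results]\label{known}
Let $C=C_r(X_0)$, where $X_0=(x_0,t_0)$ and $r\le R$. Assume that $r|b_i|$, $r|c_i|$, $r^2|c_0|\le B$, in $\bR^{n+1}$ for (a) and in $C$ for (b) and (c).

(a) \emph{Cauchy problem.} If $f$ is bounded and vanishes outside $C$, then $Lw=f$ has an admissible solution in $\{t<t_0\}$ which is continuous in $\{t\le t_0\}$ and satisfies
\[
|w|\le N[f]_C,\qquad N=N(n,\nu,p,B,R,\omega_a).
\]

(b) \emph{Interior estimate.} Let $u$ be bounded and continuous in $C$, and of class $\cV$ near each point of $C$. If $Lu=f$ in $C$, then
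\[
\|u\|_{C^\alpha(C_{r/2}(X_0))}+\|u\|_{\cV(C_{r/2}(X_0))}\le N\Big(\sup_C|u|+[f]_C\Big),
\]
where $\alpha>0$ and $N$ depend only on $n,\nu,p,B,r,\omega_a$. If $f$ is bounded, then $u$ is admissible in $C$.

(c) \emph{Weak Harnack inequality.} Let $c_i=c_0=0$. Let $h\in C(\bar C)$ be admissible in $C$, with $h\ge0$ and $Lh\ge0$. For $\tau\in(0,1/2)$ put $C^\tau=B_{(1-\tau)r}(x_0)\times(t_0-(1-\tau)r^2,t_0-\tau r^2)$. Then
\[
(h^q)_{C^\tau}^{1/q}\le Nh(X_0),
\]
where $q>0$ and $N$ depend only on $n,\nu,B,\tau$.
\end{theorem}

These statements reduce to $r=1$ by scaling, which replaces $\omega_a$ by $\omega_a(r\,\cdot)\le\omega_a(R\,\cdot)$. In (a), $w$ is the solution with zero initial value at time $t_0-r^2$, continued by zero to earlier times.

For \eqref{D}, parts (a) and (b) are the energy theory and the interior De Giorgi--Nash--Moser estimates; see \cite[Chapter III]{LSU} or \cite[Chapter VI]{Li}. For \eqref{ND}, they are \cite[Theorem 2.1]{Kr07} and its usual localization (see \cite[Chapters 5 and 6]{Kr08}), combined with the embedding $W^{2,1}_p\subset C^\alpha$. The last assertion of (b) takes one step of the usual bootstrap. Indeed, $Du$ is locally in $L_{2p}$ by embedding, so $L(\zeta u)\in L_p\cap L_{2p}$ for $\zeta\in C_0^\infty(C)$. Hence $\zeta u\in W^{2,1}_{2p}$, and $2p>n+1$.

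Part (c) is the inequality of Moser and Trudinger \cite{Tr} for \eqref{D} and of Krylov and Safonov \cite{KS} for \eqref{ND}; see \cite[Chapters VI and VII]{Li}. It is often stated for one fixed pair of subcylinders, and a finite chain of cylinders gives the form above. The corresponding input in \cite{CDK} is the growth theorem of Ferretti and Safonov \cite{FeS}.

\section{Growth lemma and maximum principle}\label{sec3}

In the next lemma, the lower-order coefficients and the data matter only where $v$ is positive.

\begin{lemma}[Growth lemma]\label{growth}
Let $C=C_r(X_0)$ with $r\le R$, let $v\in C(\bar C)$, and put $\Omega=C\cap\{v>0\}$. Suppose that $|C\setminus\Omega|>\theta|C|$ for some $\theta\in(0,1)$. Suppose also that, in $\Omega$, the function $v$ is admissible, $c_0$ and $f$ are bounded, and
\[
Lv\le f,\qquad L1\ge0,\qquad r|b_i|,\ r|c_i|\le B.
\]
Then
\[
v(X_0)\le(1-\kappa)\sup_Cv_++N[1_\Omega f]_C,
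\]
where $\kappa=\kappa(n,\nu,\theta,B)\in(0,1)$ and $N=N(n,\nu,p,B,R,\omega_a)$.
\end{lemma}

\begin{proof}
Put $\cL=P+1_\Omega(b_i-c_i)D_i$. By Theorem \ref{known}(a) there is $w$ with $\cL w=1_\Omega f$ and $|w|\le N[1_\Omega f]_C$. Let $z=v-w-\sup|w|$. Then $z\le v$, and $\cL z\le0$ in $\Omega$ by Lemma \ref{calc}(i).

Given $\varepsilon>0$, choose a smooth convex nondecreasing $G$ with $(s-2\varepsilon)_+\le G(s)\le(s-\varepsilon)_+$, and put $g=G(z)$. By Lemma \ref{calc}(ii), $g$ is admissible and $\cL g\le0$ in $\Omega$. The same holds in $C\cap\{z<\varepsilon\}$, where $g=0$. These two open sets cover $C$, so it holds in $C$. Also $0\le g\le v_+$.

Choose $\tau=\tau(n,\theta)$ with $|C\setminus C^\tau|\le\theta|C|/2$. The nonnegative supersolution $h=\sup_Cg-g$ equals $\sup_Cg$ on $C^\tau\setminus\Omega$, a set of measure at least $\theta|C|/2$. Theorem \ref{known}(c) therefore gives $h(X_0)\ge\kappa\sup_Cg$, that is,
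\begin{equation}\label{hom}
g(X_0)\le(1-\kappa)\sup_Cg.
\end{equation}
Since $v(X_0)\le g(X_0)+2\varepsilon+2\sup|w|$, it remains to let $\varepsilon\to0$.
\end{proof}

\begin{corollary}[Maximum principle]\label{max}
Let $U$ be a bounded open set. Assume that $L1\ge0$ in $U$, and that the coefficients of $L$ are bounded on subsets of $U$ at a positive distance from $\partial_pU$. If $u\in C(\bar U)$ is admissible in $U$, $Lu\le0$ in $U$, and $u\le0$ on $\partial_pU$, then $u\le0$ in $\bar U$.
\end{corollary}

\begin{proof}
Suppose that $M=\max_{\bar U}u>0$, and let $X_0$ be a maximum point with the least time coordinate. Then $r=\frac12\dist(X_0,\partial_pU)>0$. By Lemma \ref{geom}(i), $C=C_r(X_0)$ lies in $U$. In $C$ the coefficients are bounded and $u<M$. For $m\in(0,M)$ close to $M$, the subsolution $u-m$ is thus nonpositive on more than half of $C$. Lemma \ref{growth} gives $M-m\le(1-\kappa)(M-m)$, which is impossible.
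\end{proof}

\section{Weighted uniform estimate}\label{sec4}

From now on we put
\[
K=4/\theta_0,\qquad\theta=2^{-n-2}\theta_0,\qquad\kappa_1=\kappa(n,\nu,\theta,1),
\]
with $\kappa$ from Lemma \ref{growth}, and we define
\begin{equation}\label{beta1}
\beta_1=\min\Big\{1,\ \frac{-\log(1-\kappa_1)}{\log(K+1)}\Big\}.
\end{equation}
We also fix a half-space $\Pi=\{t\le T\}$ which contains $\bar Q$ in its interior.

\begin{proposition}\label{UF}
Let $Q$ and $L$ be as in Theorem \ref{main}, and let $\beta\in(0,\beta_1)$. Let $u$ be bounded and continuous in $\Pi$ and admissible in $Q$. If $Lu=f$ in $Q$ with $f$ bounded, then
\[
|u|\le\sup_{\Pi\setminus Q}|u|+N\|f\|_{F_\beta}\,d^\beta\quad\text{in }Q.
\]
Here $N=N(n,\nu,\theta_0,p,\beta,\gamma,\diam Q,\omega_a)$. In particular, $N$ does not depend on $c_0$.
\end{proposition}

\begin{proof}
Replace $u$ by $\pm u-\sup_{\Pi\setminus Q}|u|-\varepsilon$ with $\varepsilon>0$, and $f$ by $\pm f$. Since $L1\ge0$, it suffices to prove $u\le N\|f\|_{F_\beta}d^\beta$ when $Lu\le f$ in $Q$ and $\{u\ge0\}$ is a compact subset of $Q$.

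Let $R=\diam Q$. Choose first $\delta\in(0,1)$ and then $r_0\in(0,R]$ so that
\begin{equation}\label{choice}
\delta^\beta+(1-\kappa_1)(K+1)^\beta<1,\qquad K\gamma\big((K+1)r_0\big)\le\delta.
\end{equation}
Put $\varphi=\min\{d,r_0\}^\beta$. We may assume that $u$ is positive somewhere. Then $u/\varphi$ attains its maximum over $Q$ at a point $X_0\in Q$. With $A=u(X_0)>0$ we have
\begin{equation}\label{ratio}
u\le A\,\varphi/\varphi(X_0)\quad\text{in }Q,
\end{equation}
and it is enough to show that
\begin{equation}\label{goal}
A\le N\varphi(X_0)\|f\|_{F_\beta}.
\end{equation}

Let $r=d(X_0)\le R$. We apply Lemma \ref{growth} with
\[
C=C_{Kr}(X_0),\qquad v=u-\delta^\beta A,\qquad\Omega=C\cap\{v>0\}.
\]
Since $\Omega\subset Q$, we have $Lv\le f$ in $\Omega$, and $|C\setminus\Omega|>\theta|C|$ by Lemma \ref{geom}(ii). By \eqref{ratio}, $\varphi>\delta^\beta\varphi(X_0)$ in $\Omega$. Consequently
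\begin{equation}\label{away}
(\delta r_0/R)\,r\le\delta\min\{r,r_0\}\le d\le(K+1)r\quad\text{in }\Omega.
\end{equation}
The cylinder $C$ lies in $\hat C_{(K+2)r}(Y)$ for some $Y\in\partial_pQ$. So \eqref{away} and the definition of $F_\beta$ give
\[
\|f_0\|_{L_p(\Omega)}\le Nr^{\beta-2+\frac{n+2}p}\|f\|_{F_\beta},\qquad
\|f_i\|_{L_{2p}(\Omega)}\le Nr^{\beta-1+\frac{n+2}{2p}}\|f\|_{F_\beta}.
\]
As $r^\beta\le(R/r_0)^\beta\varphi(X_0)$, it follows that $[1_\Omega f]_C\le N\varphi(X_0)\|f\|_{F_\beta}$. Thus, if $B$ bounds $Kr|b_i|$ and $Kr|c_i|$ in $\Omega$, the growth lemma yields
\begin{equation}\label{key}
(1-\delta^\beta)A\le\big(1-\kappa(n,\nu,\theta,B)\big)\sup_Cv_++N\varphi(X_0)\|f\|_{F_\beta},
\end{equation}
where $N$ also depends on $B$.

If $r\le r_0$, we can take $B=1$ by \eqref{choice} and \eqref{away}. Moreover $\sup_Cv_+\le(K+1)^\beta A$ by \eqref{ratio}. So \eqref{goal} follows from \eqref{key} and the first inequality in \eqref{choice}.

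If $r>r_0$, we take $B=KR\gamma(R)/(\delta r_0)$. Now $\varphi\le\varphi(X_0)$ everywhere, so $\sup_Cv_+\le(1-\delta^\beta)A$ by \eqref{ratio}. Since $\kappa>0$, \eqref{key} again gives \eqref{goal}.
\end{proof}

\section{Proof of the main theorem}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main}]
The difference $u$ of two solutions is admissible by Theorem \ref{known}(b). Corollary \ref{max}, applied to $\pm u$, gives uniqueness. We prove existence in three steps.

\emph{Step 1: the approximate solutions.} For integers $k\ge2$ let
\[
S_k=\{X:\dist(X,\bR^{n+1}\setminus Q)\ge1/k\},\qquad\lambda_k=(1+2n/\nu)k^3.
\]
The compact sets $S_k$ exhaust $Q$. Take a smooth function $\eta_k$, supported in $S_k$, with $0\le\eta_k\le1$ and $\eta_k=1$ on $S_{k-1}$. Define an operator $L_k$ on $\bR^{n+1}$ by replacing $b_i$, $c_i$, $c_0$ with the bounded functions
\[
\eta_kb_i,\qquad\eta_kc_i,\qquad\eta_kc_0+c_iD_i\eta_k+\lambda_k(1-1_{S_k}).
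\]
In the case \eqref{D}, and only in that case, we also replace $a_{ij}$ by $\delta_{ij}$ outside $S_k$. We have
\[
L_k1=\eta_kL1+\lambda_k(1-1_{S_k})\ge0.
\]
Hence $L_k$ satisfies the hypotheses of the theorem with the same $\nu$, $\gamma$, and $\omega_a$.

Define $f^k$ by $f_j^k=f_j1_{S_k\cap\{|f_j|\le k\}}$ for $j=0,\dots,n$. Apply Theorem \ref{known}(a) in a cylinder which contains $Q$ and has its top at time $T$. We obtain a bounded continuous function $u_k$ on $\Pi$ which is an admissible solution of $L_ku_k=f^k$ in $\{t<T\}$. Put $m_k=\sup_\Pi|u_k|$.

\emph{Step 2: a uniform bound.} Let $Y=(y,s)\in\Pi\setminus Q$. The cylinder $C_{1/k}(Y)$ does not meet $S_k$, so $L_ku_k=0$ in it. The polynomial
\[
\psi(x,t)=k^2\big(|x-y|^2+s-t\big)+1/k
\]
is at least $1$ on the parabolic boundary of this cylinder. Inside it, in both cases,
\[
L_k\psi\ge-(1+2n/\nu)k^2+\lambda_k/k=0.
\]
Corollary \ref{max}, applied to $\pm u_k-m_k\psi$, gives $|u_k(Y)|\le m_k\psi(Y)=m_k/k$. Since $\|f^k\|_{F_\beta}\le\|f\|_{F_\beta}$, Proposition \ref{UF} now shows that
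\begin{equation}\label{uk}
|u_k|\le m_k/k+N\|f\|_{F_\beta}\,d^\beta\quad\text{in }Q,
\end{equation}
with $N$ independent of $k$. These two bounds give $m_k\le m_k/2+N\|f\|_{F_\beta}(\diam Q)^\beta$, so the sequence $m_k$ is bounded.

\emph{Step 3: the limit.} On a cylinder whose closure lies in $Q$ we have $L_k=L$ for large $k$, $f_0^k\to f_0$ in $L_p$, and $f_i^k\to f_i$ in $L_{2p}$. By Theorem \ref{known}(b) and a diagonal argument, a subsequence of $u_k$ converges, near each point of $Q$, uniformly and weakly in $\cV$. The limit $u$ solves $Lu=f$ in $Q$. By \eqref{uk} it satisfies \eqref{decay}.

It remains to check that $u\in W(Q)$. For $\rho>0$ let $Q_\rho=Q\cap\{d>\rho\}$. In $Q_\rho$ the coefficients are bounded, $f_0\in L_p$, and $f_i\in L_{2p}$. If $X\in Q_{2\rho}$, then $C_\rho(X)\subset Q_\rho$ by Lemma \ref{geom}(i). Thus Theorem \ref{known}(b) bounds the $C^\alpha$ and $\cV$ norms of $u$ in $C_{\rho/2}(X)$, uniformly in $X\in Q_{2\rho}$.

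Cover $Q_{2\rho}$ by finitely many open subsets $E$ of diameter less than $\rho/2$. For $X\in E$, the part of $E$ earlier than $X$ lies in $C_{\rho/2}(X)$. Letting the time of $X$ increase to its supremum over $E$, we get $u\in\cV(E)$. Hence $u\in\cV(Q_{2\rho})$ for every $\rho>0$.

Similarly, two points of $Q_{2\rho}$ at distance less than $\rho/2$ lie in the closure of $C_{\rho/2}(X)$, where $X$ is the later of the two. So $u$ is uniformly continuous in each $Q_{2\rho}$. By \eqref{decay} it is uniformly continuous in $Q$, and its continuous extension to $\bar Q$ vanishes on $\partial_pQ$.

Finally, in the case \eqref{D} the equation says that $D_tu=g_0+D_jg_j$, where
\[
g_0=f_0-b_iD_iu-c_0u\in L_{1,\mathrm{loc}}(Q),\qquad g_j=a_{ij}D_iu+c_ju-f_j\in L_{2,\mathrm{loc}}(Q).
\]
Therefore $u\in W(Q)$ in both cases.
\end{proof}

\begin{remark}
Nothing is lost in the range of $\beta$. The exponent in \cite[Proposition 4.1]{CDK} is at most $\min\{1,-\log\beta_0/\log(2K)\}$, where $\beta_0$ is a growth constant that can serve as $1-\kappa_1$ in \eqref{hom}. With that choice, \eqref{beta1} is at least as large.
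\end{remark}

\begin{remark}
The condition $\gamma(0+)=0$ was used only in \eqref{choice}. It can be weakened to $\gamma(0+)<\delta/K$, a bound that depends only on $n$, $\nu$, $\theta_0$, and $\beta$. By \cite[Example 4.2]{CDK}, some such restriction is needed for \eqref{decay}.
\end{remark}

\end{document}
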